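\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Puz}{\mathrm{Puz}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
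\newcommand{\bd}{\mathbf d}
\newcommand{\bq}{\mathbf q}

\begin{document}

\title{A quantum Molev--Sagan rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Samuel proved that the product of two quantum double Schubert polynomials with independent second alphabets $y$ and $z$ has coefficients which are positive in the differences $y_i-z_j$. He noted that no combinatorial rule is known for these coefficients, even for Grassmannians. We give such a rule for the product indexed by any two Grassmannian permutations, whose descents may differ. Each coefficient is a weighted count of two-step puzzles on a rectangle. As a consequence, we obtain a positive rule for the triple quantum Schubert calculus of every Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Littlewood--Richardson rule multiplies Schur polynomials, and so describes the cohomology ring of the Grassmannian. Molev and Sagan \cite{MS} extended it to factorial Schur polynomials, allowing the two factors to carry different sets of parameters. Knutson and Tao \cite{KT} solved the same problem with puzzles, in a form which is visibly positive in the differences of the parameters. The resulting subject, known as triple Schubert calculus, specializes to equivariant Schubert calculus when the two sets of parameters agree. This paper concerns its quantum deformation.

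\subsection{Triple quantum Schubert calculus}

The quantum double Schubert polynomials $\Sch^q_w(x;y)$ of \cite{KM,CFF} represent the Schubert classes in the equivariant quantum cohomology of the flag variety \cite{AC,LS}. Given a further alphabet $z$, the \emph{triple quantum structure constants} are defined by
\begin{equation}\label{eq:triple}
\Sch^q_u(x;y)\,\Sch^q_v(x;z)=\sum_{w,\bd}c_{u,v}^{w,\bd}(y;z)\,\bq^{\bd}\,\Sch^q_w(x;y).
\end{equation}
Samuel \cite{S26} proved that they lie in $\ZZ_{\ge0}[y_i-z_j]$, as do their analogs for partial flag varieties, and he gave Pieri formulas for them. For $q=0$, this positivity is due to Gao and Xiong \cite{GX}.

When $z=y$, a positive rule for the quantum cohomology of the Grassmannian follows by combining the quantum-to-classical theorem of Buch and Mihalcea \cite{BM} with Buch's equivariant puzzles \cite{B15}. Samuel points out in \cite{S26} that no such rule is known for $z\ne y$, even in the Grassmannian case. The goal of this paper is to supply one. We compute every term of \eqref{eq:triple} when $u$ and $v$ are Grassmannian permutations, and we then treat the quantum cohomology of the Grassmannian itself.

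\subsection{Statement of the Main Theorem}

Let $u$ and $v$ be permutations with no descents outside positions $k$ and $l$, respectively. For $0\le d\le\min(k,l)$, set
\begin{equation}\label{eq:abq}
a=\min(k,l)-d,\qquad b=\max(k,l)+d,\qquad \bq^{[d]}=\prod_{a<i<b}q_i^{\,\min(d,\ i-a,\ b-i)}.
\end{equation}
We call $d$ \emph{admissible} if the shape of $u$ contains a rectangle with $k-a$ rows and $b-k$ columns, and the shape of $v$ contains one with $l-a$ rows and $b-l$ columns. Let $u^{a,b}$ be the word with the letter $0$ in positions $u(1),\dots,u(a)$, the letter $1$ in positions $u(a+1),\dots,u(b)$, and the letter $2$ elsewhere. Any word $\omega$ with the same numbers of $0$s and $1$s is called an $(a,b)$-string, and determines a permutation $w_\omega$. Finally, $\Puz(\omega',\omega'';\omega)$ denotes the weighted count of tilings of a rectangle with boundary $\omega',\omega'',\omega$ given in Definition \ref{def:rect}. Each tiling contributes a product of distinct factors $y_i-z_j$.

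\begin{mainthm}
If $u$ is $k$-Grassmannian and $v$ is $l$-Grassmannian, then
\[
\Sch^q_u(x;y)\,\Sch^q_v(x;z)=\sum_{d}\bq^{[d]}\sum_{\omega}\Puz\big(u^{a,b},v^{a,b};\omega\big)\,\Sch^q_{w_\omega}(x;y),
\]
where $d$ runs over the admissible integers, $a$ and $b$ are given by \eqref{eq:abq}, and $\omega$ runs over the $(a,b)$-strings.
\end{mainthm}

In particular, the monomials $\bq^{\bd}$ which occur are exactly the $\bq^{[d]}$ with $d$ admissible. The rule for the Grassmannian is Corollary \ref{cor:Gr}.

Section \ref{sec:background} contains the definitions and the known results that we use, along with a running example. In Section \ref{sec:curves}, we show that the coefficient of $\bq^{[d]}$ is a classical product on a two-step flag variety, and that no other degree contributes. Section \ref{sec:puzzles} evaluates this classical product with independent alphabets. The two steps are combined in Section \ref{sec:proof}.

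\subsection{Discussion of related and future work}

The appearance of two-step flag varieties goes back to Buch's kernel and span of a rational curve \cite{B03}, and to the quantum-to-classical theorem of Buch, Kresch, and Tamvakis \cite{BKT}. Leung and Li \cite{LL} recovered that theorem from the complete flag variety. They also showed that every three-point invariant of the complete flag variety with one Grassmannian insertion equals a classical structure constant; see \cite{HL} for an equivariant version of their method. Proposition \ref{prop:qtoc} belongs to this circle of ideas. We prove it directly, because we need a closed formula which lands in a two-step variety even when $k\ne l$, and which is linear in both insertions.

Our tiles are those of Buch \cite{B15}, who extended the puzzle rule proved in \cite{BKPT}, and his theorem is our main combinatorial input. The device of joining the two alphabets inside a larger puzzle is taken from Knutson and Tao \cite{KT}, who used it for ordinary Grassmannians. When $q=0$ and $k\neq l$, positive rules for our products are also available from work on separated descents \cite{S24,FGX}.

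By \cite{S26}, the parabolic triple constants are among the constants in \eqref{eq:triple}. The Main Theorem therefore also determines products of two Grassmannian classes on any partial flag variety.

We do not obtain a rule for arbitrary $u$ and $v$. For $q=y=z=0$, general counting rules were recently found by Hodges and Yin \cite{HY} and by Lam \cite{Lam}. To our knowledge, no such rule has appeared for general quantum products, even when $y=z=0$. Our argument uses the Grassmannian hypothesis through inequality \eqref{eq:steps}, which permits many more degrees once $u$ or $v$ has further descents.

\section{Background on Schubert polynomials and puzzles}\label{sec:background}

This section fixes notation and states the two published theorems on which the Main Theorem rests. Standard facts about double Schubert polynomials and equivariant cohomology can be found in \cite{Mac,AF}. All varieties are complex, and $[n]=\{1,\dots,n\}$.

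\subsection{Permutations and strings}

Let $k\ge1$. A permutation $u\in S_\infty$ is \emph{$k$-Grassmannian} if $u(i)<u(i+1)$ for all $i\ne k$. Its \emph{shape} is the partition $(u(k)-k,\dots,u(1)-1)$.

For $0\le a\le b$, an \emph{$(a,b)$-string} is an infinite word $\omega=\omega_1\omega_2\cdots$ with $a$ letters $0$, with $b-a$ letters $1$, and with all remaining letters $2$. It is \emph{supported on $[n]$} if $\omega_i=2$ for $i>n$, and we then also regard it as a word of length $n$. The permutation $w_\omega$ lists the positions of the $0$s, then those of the $1$s, and then those of the $2$s, each in increasing order. This is a bijection from $(a,b)$-strings to permutations with no descents outside $\{a,b\}$. We abbreviate $\Sch_{w_\omega}$ to $\Sch_\omega$.

Suppose that $u$ is $k$-Grassmannian and $a\le k\le b$. The permutation attached to the string $u^{a,b}$ is obtained from $u$ by sorting the entries in positions $a+1,\dots,b$. We say that $u$ is \emph{$(a,b)$-full} if each of $u(a+1),\dots,u(k)$ exceeds each of $u(k+1),\dots,u(b)$. Equivalently, the shape of $u$ contains a rectangle with $k-a$ rows and $b-k$ columns. Thus $d$ is admissible precisely when both $u$ and $v$ are $(a,b)$-full.

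\begin{example}\label{ex:strings}
Our running example is $u=312$ and $v=231$, with $k=1$ and $l=2$. The shapes are $(2)$ and $(1,1)$, and both $d=0$ and $d=1$ are admissible. For $d=0$ we have $u^{1,2}=120$ and $v^{1,2}=201$. For $d=1$ we have $u^{0,3}=v^{0,3}=111$ and $\bq^{[1]}=q_1q_2$.
\end{example}

\subsection{Quantum double Schubert polynomials}

The double Schubert polynomials $\Sch_w(x;y)$ form a $\ZZ[y]$-basis of $\ZZ[x,y]$. Those indexed by $(a,b)$-strings form a basis for the polynomials in $x_1,\dots,x_b$ which are symmetric in $x_1,\dots,x_a$ and in $x_{a+1},\dots,x_b$. We will use the Cauchy formula
\begin{equation}\label{eq:cauchy}
\Sch_v(x;z)=\sum_{\substack{v=v'v''\\ \ell(v)=\ell(v')+\ell(v'')}}\Sch_{v'}(y;z)\,\Sch_{v''}(x;y).
\end{equation}

Let $\cQ$ be the quantization map of Fomin, Gelfand, and Postnikov \cite{FGP}, which sends each Schubert polynomial to the corresponding quantum Schubert polynomial. We extend $\cQ$ linearly over $\ZZ[y,z]$. Then $\Sch^q_w(x;y)=\cQ(\Sch_w(x;y))$, and these polynomials form a $\ZZ[q,y]$-basis of $\ZZ[x,q,y]$; see \cite{LS}.

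Let $T=(\C^*)^n$ act on the variety $\Fl_n$ of complete flags $F_\bullet$ in $\C^n$. Write $x_i=-c_1^T(F_i/F_{i-1})$ and $y_i=-c_1^T(\C e_i)$. The opposite Schubert variety indexed by $w\in S_n$ then has class $\sigma_w=\Sch_w(x;y)$ in $\HH_T^*(\Fl_n)$. The quantum product is
\begin{equation}\label{eq:qprod}
\alpha*\beta=\sum_{\bd}\bq^{\bd}\,(\ev_3)_*\big(\ev_1^*\alpha\cdot\ev_2^*\beta\big),
\end{equation}
where the $\ev_i$ are the evaluation maps on the moduli space $\overline M_{\bd}=\overline M_{0,3}(\Fl_n,\bd)$ of stable maps. We extend all cohomological operations linearly over $\ZZ[z]$.

\begin{theorem}[\cite{AC,LS}]\label{thm:LS}
There is a homomorphism of $\ZZ[q_1,\dots,q_{n-1},y_1,\dots,y_n]$-algebras
\[
\ZZ[x_1,\dots,x_n,q_1,\dots,q_{n-1},y_1,\dots,y_n]\longrightarrow\QH_T^*(\Fl_n)
\]
which sends $\Sch_w^q(x;y)$ to $\sigma_w$ for every $w\in S_n$.
\end{theorem}

\subsection{Puzzles}

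There are eight \emph{labels}, namely $0$, $1$, $2$, $10$, $20$, $21$, $2(10)$, and $(21)0$. A \emph{triangle} is a cyclic rotation of one of the triples
\begin{equation}\label{eq:triangles}
\begin{gathered}
(0,0,0),\quad(1,1,1),\quad(2,2,2),\quad(1,0,10),\quad(2,0,20),\quad(2,1,21),\\
(2,\,10,\,2(10)),\qquad(21,\,0,\,(21)0).
\end{gathered}
\end{equation}
The first two entries of a triangle determine the third. A \emph{tile} is a unit square whose west, north, east, and south sides carry labels $W,N,E,S$, and which is of one of the following two kinds.
\begin{enumerate}
\item It is \emph{ordinary} if there is a label $h$ such that $(W,N,h)$ and $(h,E,S)$ are triangles.
\item It is \emph{equivariant} if $W=E$, $N=S$, and $(W,N)$ is one of the pairs
\[
(0,1),\ (0,2),\ (1,2),\ (10,2),\ (0,21),\ (10,21),\ (0,\,2(10)),\ ((21)0,\,2).
\]
\end{enumerate}
No tile is of both kinds. We number rows from bottom to top and columns from left to right, and write $(i,j)$ for the square in row $i$ and column $j$.

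A \emph{staircase puzzle} of size $s$ has a tile in each square $(i,j)$ with $1\le j<i\le s$, and a half square in each position $(i,i)$. The west, north, and diagonal labels of a half square must form a triangle, in that order, and labels must agree along shared sides. The west boundary is read upward, the north boundary from left to right, and the diagonal from $(1,1)$ to $(s,s)$. Given an alphabet $t$, the \emph{weight} is the product of $t_i-t_j$ over the positions $(i,j)$ of the equivariant tiles. These are the triangular puzzles of \cite{B15}, redrawn so that vertical rhombi become squares. The labels $10,21,20,2(10),(21)0$ are denoted there by $3,4,5,6,7$.

\begin{theorem}[\cite{B15}]\label{thm:Buch}
Let $\omega',\omega'',\omega$ be $(a,b)$-strings supported on $[s]$. The coefficient of $\Sch_\omega(x;t)$ in $\Sch_{\omega'}(x;t)\,\Sch_{\omega''}(x;t)$ is the total weight of the staircase puzzles of size $s$ with west boundary $\omega'$, north boundary $\omega''$, and diagonal $\omega$.
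\end{theorem}

Our rule uses the same tiles on a different region. Put $\hat0=20$, $\hat1=21$, and $\hat2=2$.

\begin{definition}\label{def:rect}
Let $\omega',\omega'',\omega$ be $(a,b)$-strings. Choose $n,m\ge1$ so that $\omega'$ and $\omega$ are supported on $[n]$, and $\omega''$ is supported on $[m]$. A \emph{rectangular puzzle} is a filling of the grid with $n$ rows and $m$ columns by tiles which agree along shared sides, such that
\begin{enumerate}
\item the west boundary, read upward, is $\omega'_1,\dots,\omega'_n$;
\item the north boundary, read from left to right, is $\omega''_1,\dots,\omega''_m$;
\item the east boundary, read upward, is $\hat\omega_1,\dots,\hat\omega_n$;
\item every label on the south boundary is $2$.
\end{enumerate}
Its weight is the product of $y_i-z_j$ over the positions $(i,j)$ of the equivariant tiles. The sum of these weights is denoted by $\Puz(\omega',\omega'';\omega)$.
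\end{definition}

Proposition \ref{prop:twostep} will show that this sum does not depend on the choice of $n$ and $m$.

\subsection{Illustrating the Main Theorem}

\begin{example}\label{ex:main}
Continue with $u=312$ and $v=231$, for which
\[
\Sch^q_u(x;y)=(x_1-y_1)(x_1-y_2)-q_1,\qquad \Sch^q_v(x;z)=(x_1-z_1)(x_2-z_1)+q_1.
\]
Suppressing the arguments $(x;y)$, their product is
\[
\Sch^q_{4213}+(y_1-z_1)\,\Sch^q_{4123}+(y_3-z_1)\,\Sch^q_{321}+(y_1-z_1)(y_3-z_1)\,\Sch^q_{312}+q_1q_2 .
\]
The first four terms come from $d=0$. The term indexed by $312$ corresponds to $\omega=120$, and is given by the following rectangular puzzle. Stars mark the equivariant tiles and dots mark the ordinary ones.
\[
\begin{array}{ccccccc}
 &2& &0& &1& \\
0&\star&0&\cdot&10&\cdot&20\\
 &2& &1& &2& \\
2&\cdot&2&\cdot&2&\cdot&2\\
 &2& &1& &2& \\
1&\star&1&\cdot&21&\cdot&21\\
 &2& &2& &2&
\end{array}
\]
The last term comes from $d=1$, where $\Puz(111,111;111)=1$.
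\end{example}

\section{Rational curves meeting two Grassmannian conditions}\label{sec:curves}

In this section we compute the quantum product of two classes pulled back from Grassmannians. Fix integers $1\le k\le l<n$.

The space $\overline M_\bd$ is an irreducible projective variety of dimension $\binom n2+2|\bd|$; see \cite{FP,KP,Th}. It contains the smooth variety $M_\bd$ of morphisms $f:\PP^1\to\Fl_n$ of degree $\bd$, marked at $0,1,\infty$, as a dense open subset. The tangent space to $M_\bd$ at $f$ is $H^0(f^*T_{\Fl_n})$. Such a morphism is a flag of subbundles $\cF_1\subset\dots\subset\cF_n=\C^n\otimes\cO$ with $\deg\cF_i=-d_i$. We write $\cF_i(p)$ for the fiber at $p\in\PP^1$.

Composing the first two evaluation maps with the projections to Grassmannians gives
\[
\varepsilon:\overline M_\bd\longrightarrow\Gr(k,n)\times\Gr(l,n)\times\Fl_n,\qquad \varepsilon(f)=\big(\cF_k(0),\ \cF_l(1),\ \cF_\bullet(\infty)\big).
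\]
For the classes that concern us, the term of degree $\bd$ in \eqref{eq:qprod} depends only on $\varepsilon_*[\overline M_\bd]$. We now determine this class.

\subsection{The degrees which contribute}

Set $d_0=d_n=0$. The line bundle $\cL_i=\cF_i/\cF_{i-1}$ has degree $e_i=d_{i-1}-d_i$. Note that $\bq^\bd=\bq^{[d]}$ if and only if
\begin{equation}\label{eq:evector}
(e_1,\dots,e_n)=\big(0^{k-d},\ (-1)^d,\ 0^{l-k},\ 1^d,\ 0^{n-l-d}\big),
\end{equation}
where exponents denote repetition.

\begin{lemma}\label{le:degrees}
If $\varepsilon$ is generically finite onto its image, then \eqref{eq:evector} holds for some integer $0\le d\le\min(k,n-l)$.
\end{lemma}

\begin{proof}
By generic smoothness, the differential of $\varepsilon$ is injective at some $f\in M_\bd$. For $1\le i<n$, the relative tangent bundle of the projection forgetting $F_i$ pulls back to a line subbundle of $f^*T_{\Fl_n}$. This subbundle is $\cL_i^*\otimes\cL_{i+1}$, which has degree $e_{i+1}-e_i$. It maps to zero in the tangent bundle of $\Gr(j,n)$ whenever $j\ne i$.

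Consider a section of this subbundle which vanishes at $\infty$, vanishes at $0$ if $i=k$, and vanishes at $1$ if $i=l$. Such a section is killed by the differential of $\varepsilon$, so it must be zero. Therefore
\begin{equation}\label{eq:steps}
e_{i+1}-e_i\le\delta_{i,k}+\delta_{i,l}\qquad\text{for }1\le i<n.
\end{equation}
Since $e_1=-d_1\le0$ and $e_n=d_{n-1}\ge0$, we obtain
\[
0\ge e_1\ge\dots\ge e_k,\qquad e_{k+1}\ge\dots\ge e_l,\qquad e_{l+1}\ge\dots\ge e_n\ge0.
\]
We also have $\sum_ie_i=0$. There are three cases.

\textbf{Case (1):} $e_k\le-1$ and $e_{l+1}\ge1$. Summing \eqref{eq:steps} over $k\le i\le l$ gives $e_{l+1}-e_k\le2$, so each of these inequalities is an equality. Thus $e_k=-1$, $e_{l+1}=1$, and $e_i=0$ for $k<i\le l$. All entries now lie in $\{-1,0,1\}$, and the values $-1$ and $1$ occur equally often. This is \eqref{eq:evector}.

\textbf{Case (2):} $e_k=0$. Here $e_1=\dots=e_k=0$. We claim that $e_1=\dots=e_l=0$, and may assume that $k<l$. Then $e_{k+1}=-d_{k+1}\le0$. If $e_l\le-1$, then $e_{l+1}\le0$ by \eqref{eq:steps}. Every $e_i$ would then be nonpositive and one would be negative, which is impossible. Hence $e_l=0$, proving the claim. The remaining entries are nonnegative with sum zero, so \eqref{eq:evector} holds with $d=0$.

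\textbf{Case (3):} $e_{l+1}=0$. Replacing $d_i$ by $d_{n-i}$, $e_i$ by $-e_{n+1-i}$, and $(k,l)$ by $(n-l,n-k)$ reduces this to Case (2).
\end{proof}

\subsection{Recovering the curve}

Fix $0\le d\le\min(k,n-l)$, let $a=k-d$ and $b=l+d$, and define
\[
\Gamma_d=\big\{(S,S',F_\bullet)\in\Gr(k,n)\times\Gr(l,n)\times\Fl_n\ \big|\ F_a\subseteq S\subseteq F_b,\ \ F_a\subseteq S'\subseteq F_b\big\}.
\]

\begin{lemma}\label{le:birational}
If \eqref{eq:evector} holds, then $\varepsilon$ maps $\overline M_\bd$ birationally onto $\Gamma_d$.
\end{lemma}

\begin{proof}
A subbundle of degree zero in a trivial bundle on $\PP^1$ is constant. For $f\in M_\bd$, the bundles $\cF_i$ with $i\le a$ or $i\ge b$ are therefore constant, and so $\varepsilon(f)\in\Gamma_d$. The variety $\Gamma_d$ is irreducible, and
\[
\dim\Gamma_d=\binom n2+2d(l-k+d)=\binom n2+2|\bd|=\dim\overline M_\bd .
\]
Since we work in characteristic zero, it suffices to prove that $\varepsilon$ is injective on $M_\bd$.

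Write $\cF_b/\cF_a=U\otimes\cO$, where the vector space $U$ has dimension $2d+l-k$ and is determined by $\cF_\bullet(\infty)$. Put $\cA=\cF_k/\cF_a$ and $\cG=\cF_l/\cF_a$. Because $H^1(\cO)=H^1(\cO(-1))=0$, equation \eqref{eq:evector} gives
\begin{equation}\label{eq:split}
\cA\cong\cO(-1)^{\oplus d},\qquad \cG/\cA\cong\cO^{\oplus(l-k)},\qquad (U\otimes\cO)/\cG\cong\cO(1)^{\oplus d}.
\end{equation}
For the same reason $\cG=\cA\oplus(K\otimes\cO)$, where $K=H^0(\cG)\subseteq U$ has dimension $l-k$.

The inclusion of $\cA$ is given by two linear maps $\varphi_0,\varphi_1:\C^d\to U$. Here $\cA(p)$ is the image of $\varphi_0+p\varphi_1$ for $p\in\C$, and $\cA(\infty)$ is the image of $\varphi_1$. A nonzero linear form on $U$ vanishing on $K+\cA(0)+\cA(\infty)$ would vanish on $\cG$. It would then give a nonzero map $\cO(1)^{\oplus d}\to\cO$, and no such map exists. Comparing dimensions, we find that
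\[
U=K\oplus\cA(0)\oplus\cA(\infty).
\]
It follows that $\theta=\varphi_1\varphi_0^{-1}:\cA(0)\to\cA(\infty)$ is an isomorphism, and that $\cA(p)$ is the graph of $p\theta$.

The point $\varepsilon(f)$ determines the subspaces $\cA(0)$, $\cA(\infty)$, $\cG(1)$, and $\cG(\infty)$. From these we recover
\[
K=\cG(1)\cap\cG(\infty)\qquad\text{and}\qquad\cA(1)=\cG(1)\cap\big(\cA(0)+\cA(\infty)\big).
\]
The subspace $\cA(1)$ determines $\theta$. Hence $\varepsilon(f)$ determines $\cA$ and $\cG$, and so also $\cF_k$ and $\cF_l$.

Each remaining $\cF_i$ with $a<i<b$ corresponds to a subbundle of one of the three bundles in \eqref{eq:split}. Twist that bundle by a line bundle so that it becomes trivial. By \eqref{eq:evector}, the subbundle then has degree zero, and so it is determined by its fiber at $\infty$.
\end{proof}

\subsection{Comparison with a two-step flag variety}

For $a\le j\le b\le n$, consider the projections
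\[
\Gr(j,n)\xleftarrow{\ p\ }\Fl(a,j,b;n)\xrightarrow{\ r\ }\Fl(a,b;n),
\]
and define $D_j^{a,b}=r_*p^*$ on equivariant cohomology. We identify classes on partial flag varieties with their pullbacks to $\Fl_n$.

\begin{proposition}\label{prop:qtoc}
For $\alpha\in\HH_T^*(\Gr(k,n))[z]$ and $\beta\in\HH_T^*(\Gr(l,n))[z]$, we have
\[
\alpha*\beta=\sum_{d=0}^{\min(k,\,n-l)}\bq^{[d]}\;D_k^{a,b}(\alpha)\cdot D_l^{a,b}(\beta)
\]
in $\QH_T^*(\Fl_n)[z]$. Here $a=k-d$ and $b=l+d$, and the products on the right are classical.
\end{proposition}

\begin{proof}
By the projection formula, the coefficient of $\bq^\bd$ in \eqref{eq:qprod} is the pushforward to $\Fl_n$ of $(\alpha\times\beta\times1)\cdot\varepsilon_*[\overline M_\bd]$. Lemmas \ref{le:degrees} and \ref{le:birational} show that $\varepsilon_*[\overline M_\bd]=[\Gamma_d]$ when $\bq^\bd=\bq^{[d]}$, and that this class vanishes in all other degrees. Now $\Gamma_d$ is the fiber product of $\Fl(a,k,b;n)$, $\Fl(a,l,b;n)$, and $\Fl_n$ over $\Fl(a,b;n)$, and all three projections are smooth and proper. Base change and the projection formula identify the pushforward with $D_k^{a,b}(\alpha)\cdot D_l^{a,b}(\beta)$.
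\end{proof}

If $u$ is $j$-Grassmannian, then $\Sch_u(x;t)$ is a symmetric polynomial in $x_1,\dots,x_j$, and so defines a class on $\Gr(j,n)$. The operator $D_j^{a,b}$ acts on it in the same way for $t=y$ and for $t=z$.

\begin{lemma}\label{le:gysin}
Let $u\in S_n$ be $j$-Grassmannian, and let $t$ be either $y$ or $z$. Then
\[
D_j^{a,b}\big(\Sch_u(x;t)\big)=\begin{cases}\Sch_{u^{a,b}}(x;t)&\text{if $u$ is $(a,b)$-full,}\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the longest $j$-Grassmannian permutation which moves only $a+1,\dots,b$. The pushforward along the Grassmann bundle $r$ is given by the divided difference operator $\partial_\pi$ in the variables $x$. This operator sends $\Sch_u(x;t)$ to $\Sch_{u\pi^{-1}}(x;t)$ if $\ell(u\pi^{-1})=\ell(u)-\ell(\pi)$, and to zero otherwise.

Write $u=u'c$, where $u'$ is the permutation attached to $u^{a,b}$ and $c$ moves only $a+1,\dots,b$. Then $c$ is $j$-Grassmannian, and
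\[
\ell(u)=\ell(u')+\ell(c),\qquad \ell(u\pi^{-1})=\ell(u')+\ell(c\pi^{-1}).
\]
The length condition thus reads $\ell(c\pi^{-1})=\ell(c)-\ell(\pi)$. Since $\ell(c)\le\ell(\pi)$, it holds if and only if $c=\pi$. This says exactly that $u$ is $(a,b)$-full, and in that case $u\pi^{-1}=u'$.
\end{proof}

\section{From staircase puzzles to rectangular puzzles}\label{sec:puzzles}

The goal of this section is to multiply two-step double Schubert polynomials whose second alphabets are independent. Fix $0\le a\le b$ and $m\ge1$, and combine the alphabets into the single sequence
\begin{equation}\label{eq:t}
t=(z_1,\dots,z_m,y_1,y_2,\dots).
\end{equation}
We write $2^m\omega$ for the string obtained by placing $m$ letters $2$ in front of $\omega$.

\subsection{Joining the alphabets}

\begin{lemma}\label{le:factor}
Let $R=\prod_{i\le b}\prod_{j\le m}(x_i-z_j)$. For every $(a,b)$-string $\omega$, we have
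\[
\Sch_{2^m\omega}(x;t)=R\cdot\Sch_\omega(x;y).
\]
\end{lemma}

\begin{proof}
Suppose that $\omega$ is supported on $[n]$. If $\omega=2^{n-b}1^{b-a}0^a$, then $w_\omega$ is dominant, and
\[
\Sch_\omega(x;y)=\prod_{i\le a}\ \prod_{j\le n-a}(x_i-y_j)\ \prod_{a<i\le b}\ \prod_{j\le n-b}(x_i-y_j).
\]
The same formula, with $m+n$ and $t$ in place of $n$ and $y$, computes $\Sch_{2^m\omega}(x;t)$. This proves the lemma for that string.

Every other string supported on $[n]$ is reached from it by successively exchanging adjacent letters $\omega_i>\omega_{i+1}$. Such an exchange acts on both $\Sch_\omega(x;y)$ and $\Sch_{2^m\omega}(x;t)$ as the negative of the divided difference in $y_i,y_{i+1}$. That operator commutes with multiplication by $R$, so the identity is preserved.
\end{proof}

\subsection{The two forced corners}

Extend the notation $\hat c$ by setting $\widehat{10}=2(10)$. By \eqref{eq:triangles}, the triangles which begin with $2$ are exactly
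\begin{equation}\label{eq:two}
(2,h,\hat h)\qquad\text{for }h\in\{0,1,2,10\}.
\end{equation}

\begin{lemma}\label{le:local}
Let $c\in\{0,1,2\}$.
\begin{enumerate}
\item There is exactly one tile with $W=S=2$. It is ordinary, and has $N=E=2$.
\item There is exactly one tile with $N=2$ and $E=\hat c$. It is ordinary, and has $W=\hat c$ and $S=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
An equivariant tile never has $W=E\in\{2,20,21\}$, so in both cases the tile is ordinary. Let $h$ be its inner label.

For (1), both $(2,N,h)$ and $(2,h,E)$ are triangles. By \eqref{eq:two}, the first gives $h\in\{20,21,2,2(10)\}$, while the second gives $h\in\{0,1,2,10\}$. Hence $h=2$, and then $N=E=2$.

For (2), the triple $(2,h,W)$ is a triangle, so $h\in\{0,1,2,10\}$ and $W=\hat h$. The triple $(h,\hat c,S)$ is also a triangle. In the list \eqref{eq:triangles}, read cyclically, the label preceding $20$ is $0$. The label preceding $21$ is $1$ or $(21)0$, and the label preceding $2$ is one of $2$, $20$, $21$, and $2(10)$. Thus $h=c$ in each case, which gives $W=\hat c$ and $S=2$.

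In both parts, the labels found do form an ordinary tile.
\end{proof}

\begin{lemma}\label{le:corners}
Let $\omega'$ and $\omega$ be supported on $[n]$, and let $\omega''$ be supported on $[m]$. Consider the staircase puzzles of size $m+n$ with west boundary $2^m\omega'$, north boundary $\omega''2^n$, and diagonal $2^m\omega$. Restriction to the squares $(m+i,j)$ with $i\in[n]$ and $j\in[m]$ is a weight-preserving bijection from these to the rectangular puzzles of Definition \ref{def:rect}.
\end{lemma}

\begin{proof}
The complement of the rectangle consists of two smaller staircases. We show that each has a unique filling.

The first occupies rows $1,\dots,m$, and its west and diagonal labels are all $2$. By \eqref{eq:two}, a half square with west and diagonal labels $2$ has north label $2$. Starting from the half square $(1,1)$ and moving up the first column, Lemma \ref{le:local}(1) shows that every label in rows $1,\dots,m$ of that column is $2$. The same argument then applies to columns $2,\dots,m$ in turn. The filling is therefore unique, it has no equivariant tile, and it places the label $2$ along the south side of the rectangle.

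The second occupies columns $m+1,\dots,m+n$. Its north labels are all $2$, and its diagonal is $\omega$. By \eqref{eq:two}, the half square in the top row has west label $\hat\omega_n$. Moving west along this row, Lemma \ref{le:local}(2) shows that each tile is ordinary, with west label $\hat\omega_n$ and south label $2$. The same argument then applies to each lower row in turn. Again the filling is unique and has no equivariant tile. It places the label $\hat\omega_i$ on the east side of the rectangle in row $m+i$.

Conversely, any rectangular puzzle extends to a staircase puzzle by attaching these two fillings. By \eqref{eq:t}, an equivariant tile in position $(m+i,j)$ has weight $t_{m+i}-t_j=y_i-z_j$.
\end{proof}

\begin{proposition}\label{prop:twostep}
For any $(a,b)$-strings $\omega'$ and $\omega''$, we have
\[
\Sch_{\omega'}(x;y)\,\Sch_{\omega''}(x;z)=\sum_\omega\Puz(\omega',\omega'';\omega)\,\Sch_\omega(x;y),
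\]
where $\omega$ runs over the $(a,b)$-strings.
\end{proposition}

\begin{proof}
The product is a polynomial in $x_1,\dots,x_b$ which is symmetric in $x_1,\dots,x_a$ and in $x_{a+1},\dots,x_b$. It thus has a unique expansion $\sum_\omega C_\omega(y;z)\,\Sch_\omega(x;y)$.

Choose any $m$ such that $\omega''$ is supported on $[m]$. Then $\Sch_{\omega''}(x;z)$ involves no $z_j$ with $j>m$. The same is therefore true of each $C_\omega$, and $\Sch_{\omega''}(x;z)=\Sch_{\omega''}(x;t)$. Multiplying the expansion by $R$ and applying Lemma \ref{le:factor} gives
\[
\Sch_{2^m\omega'}(x;t)\,\Sch_{\omega''}(x;t)=\sum_\omega C_\omega(y;z)\,\Sch_{2^m\omega}(x;t).
\]
Now fix $\omega$, and choose any $n$ such that $\omega'$ and $\omega$ are supported on $[n]$. Theorem \ref{thm:Buch}, with $s=m+n$, expresses $C_\omega$ as the total weight of the staircase puzzles in Lemma \ref{le:corners}. By that lemma, $C_\omega=\Puz(\omega',\omega'';\omega)$.
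\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to pass from the cohomological statement of Section \ref{sec:curves} to an identity of polynomials. We do this in Section \ref{sec:mainproof}, and then turn to the Grassmannian in Section \ref{sec:Gr}.

\subsection{The polynomial identity}\label{sec:mainproof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{prop:twostep}, the right side of the claimed identity is
\begin{equation}\label{eq:rhs}
\sum_{d\text{ admissible}}\bq^{[d]}\,\cQ\Big(\Sch_{u^{a,b}}(x;y)\,\Sch_{v^{a,b}}(x;z)\Big).
\end{equation}
Expand both \eqref{eq:rhs} and $\Sch^q_u(x;y)\,\Sch^q_v(x;z)$ in the basis $\Sch_w^q(x;y)$. Each expansion is finite. Choose $n\ge k+l$ so large that $u$, $v$, and all permutations which occur lie in $S_n$, and so that all variables $y_i$ and $q_i$ which occur have $i<n$. The classes $\sigma_w$ form a basis of $\QH_T^*(\Fl_n)[z]$ over its ring of coefficients. It is therefore enough to show that the two polynomials have the same image under the homomorphism of Theorem \ref{thm:LS}, extended over $\ZZ[z]$.

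Suppose that a polynomial $g$ is a $\ZZ[y_1,\dots,y_n,z]$-linear combination of the $\Sch_w(x;y)$ with $w\in S_n$. Then the image of $\cQ(g)$ is the class of $g$ in $\HH_T^*(\Fl_n)[z]$. This observation applies to each product in \eqref{eq:rhs} by our choice of $n$, and it applies to $\Sch_v(x;z)$ by \eqref{eq:cauchy}.

The image of $\Sch^q_u(x;y)\,\Sch^q_v(x;z)$ is thus $\alpha*\beta$, where $\alpha=\Sch_u(x;y)$ is a class on $\Gr(k,n)$ and $\beta=\Sch_v(x;z)$ is a class on $\Gr(l,n)$. Apply Proposition \ref{prop:qtoc}, exchanging the two factors if $k>l$. Since $n\ge k+l$, we obtain
\[
\alpha*\beta=\sum_{d=0}^{\min(k,l)}\bq^{[d]}\,D_k^{a,b}(\alpha)\cdot D_l^{a,b}(\beta),
\]
with $a$ and $b$ as in \eqref{eq:abq}. By Lemma \ref{le:gysin}, the term indexed by $d$ vanishes unless $d$ is admissible. When $d$ is admissible, it is $\bq^{[d]}$ times the class of $\Sch_{u^{a,b}}(x;y)\,\Sch_{v^{a,b}}(x;z)$. The sum is therefore the image of \eqref{eq:rhs}, as required.
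\end{proof}

Every product in \eqref{eq:rhs} is nonzero, and the monomials $\bq^{[d]}$ are distinct. This confirms that each admissible degree does occur.

\subsection{The Grassmannian}\label{sec:Gr}

Let $u,v\in S_n$ be $k$-Grassmannian, where $1\le k<n$. The factorial Schur polynomial $\Sch_v(x;z)$ defines a class in $\HH_T^*(\Gr(k,n))[z]$. The triple quantum structure constants of the Grassmannian are given by
\[
\sigma_u*\Sch_v(x;z)=\sum_{w,d}c_{u,v}^{w,d}(y;z)\,q^d\,\sigma_w
\]
in $\QH_T^*(\Gr(k,n))[z]$, where $w\in S_n$ runs over the $k$-Grassmannian permutations. For $0\le d\le\min(k,n-k)$, let $w_{[d]}$ be the string with $0$ in positions $w(d+1),\dots,w(k)$, with $1$ in positions $w(1),\dots,w(d)$ and $w(n-d+1),\dots,w(n)$, and with $2$ elsewhere.

\begin{corollary}\label{cor:Gr}
The constant $c_{u,v}^{w,d}(y;z)$ vanishes unless the following conditions hold:
\begin{enumerate}
\item $d\le\min(k,n-k)$, and the shapes of $u$ and $v$ both contain a $d\times d$ square;
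\item either $d=0$ or $w(d)<w(n-d+1)$.
\end{enumerate}
When they hold, we have
\[
c_{u,v}^{w,d}(y;z)=\Puz\big(u^{k-d,\,k+d},\ v^{k-d,\,k+d};\ w_{[d]}\big),
\]
and the puzzles may be drawn on an $n\times n$ grid.
\end{corollary}

\begin{proof}
Put $a=k-d$ and $b=k+d$, and write $Y=\Fl(a,b;n)$ and $D=D_k^{a,b}$. By \cite[Theorem 4.2]{BM}, the equivariant Gromov--Witten invariant of degree $d$ of any three classes $\alpha,\beta,\gamma$ on $\Gr(k,n)$ equals
\[
\int_YD(\alpha)\cdot D(\beta)\cdot D(\gamma)
\]
if $d\le\min(k,n-k)$, and vanishes otherwise. To obtain $c_{u,v}^{w,d}(y;z)$, we take $\alpha=\sigma_u$, $\beta=\Sch_v(x;z)$, and $\gamma=[X_w]$. Here $X_w$ is the Schubert variety of dimension $\ell(w)$ whose class is dual to $\sigma_w$.

Lemma \ref{le:gysin} computes $D(\alpha)$ and $D(\beta)$, and shows that their product vanishes unless (1) holds. The inverse image of $X_w$ in $\Fl(a,k,b;n)$ is the Schubert variety indexed by
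\[
\tilde w=\big[\,w(d+1)\cdots w(k)\ \big|\ w(1)\cdots w(d)\ \big|\ w(n-d+1)\cdots w(n)\ \big|\ w(k+1)\cdots w(n-d)\,\big].
\]
Indeed, $\tilde w$ is the longest permutation with no descents outside $\{a,k,b\}$ whose first $k$ entries form the same set as those of $w$.

If (2) fails, then $d>0$ and $\tilde w$ has a descent at $k$. The projection of this Schubert variety to $Y$ then has positive-dimensional fibers, and $D(\gamma)=0$. If (2) holds, then $\tilde w$ is the permutation attached to $w_{[d]}$, the projection is birational onto its image, and $D(\gamma)$ is the class dual to $\sigma_{\tilde w}$.

Under both conditions, the integral is therefore the coefficient of $\sigma_{\tilde w}$ in the class of $\Sch_{u^{a,b}}(x;y)\,\Sch_{v^{a,b}}(x;z)$. The polynomials $\Sch_\omega(x;y)$ for which $\omega$ is not supported on $[n]$ vanish on $Y$. Proposition \ref{prop:twostep} now gives the stated value of this coefficient.
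\end{proof}

\end{document}
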